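# Morphing 3-Planar Drawings Is PSPACE-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two topologically equivalent planar straight-line drawings can always be morphed into each other, and linearly many steps suffice. We show that three crossings per edge rule out any such theorem. Deciding whether two equivalent 3-planar drawings admit a morph is PSPACE-complete, even for perfect matchings drawn on a polynomial-size grid. When a morph exists, it may need doubly exponentially many steps, and without the grid restriction no function of the graph bounds the number of steps.

## 1 Introduction

A *morph* deforms one straight-line drawing of a graph continuously into another, keeping the edges straight and the topology of the drawing unchanged. For planar drawings the problem is well understood. Cairns [4] and Thomassen [14] proved that topological equivalence guarantees a morph. Alamdari et al. [1] compute one in polynomial time with $O(n)$ *linear steps*, in each of which the vertices move with constant velocities. Chambers et al. [6] obtained morphs of crossing-free drawings on the flat torus.

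Angelini et al. [3] asked for a morphing algorithm for drawings with crossings. Angelini, Bekos, Montecchiani and Pfister [2] proved that morphs exist for a large class of 1-planar drawings. They asked whether trajectories of bounded complexity suffice for that class, and whether their theorem extends to $k$-planar drawings and to other beyond-planar families [7].

The closest negative results come from line arrangements. By Mnëv's universality theorem [10, 13], the space of realizations of an arrangement can be disconnected, so morphs need not exist when edges may be crossed arbitrarily often. Schaefer [12] showed that deciding whether an arrangement of pseudo-segments has a straight-line realization remains $\exists\mathbb R$-complete with at most 72 crossings per segment. These results concern realization spaces or their non-emptiness, rather than the cost of connecting two given drawings with small coordinates. For planar drawings that must avoid fixed point obstacles, Firman et al. [8] proved that deciding whether a morph exists is NP-hard.

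*Our contribution.* We determine the complexity of the morphing problem, both in general and for $k$-planar drawings with any $k\ge3$. Call a drawing *light* if its graph is a perfect matching, every edge is crossed at most three times, and no three edges cross pairwise.

**Theorem 1.** *Deciding whether two topologically equivalent drawings admit a morph is PSPACE-complete. This holds even for light drawings on a grid of polynomial size.*

Call a morph a *step of degree $d$* if every vertex coordinate is a polynomial of degree at most $d$ in time. Our second result is unconditional.

**Theorem 2.** *Fix $d\ge1$.*

*(a) For every $k$ there are two light drawings with $O(k^2)$ edges, on a grid of size polynomial in $k$, that admit a morph, but every morph between them made of steps of degree $d$ has $2^{\Omega(2^k)}$ steps.*

*(b) There is a single graph that, for every $K$, has two light drawings that admit a morph, but none with at most $K$ steps of degree $d$.*

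Disconnectedness is only one of the topological features that can occur.

**Theorem 3.** *For every finite simplicial complex $\mathcal K$ there is a light drawing $\Gamma$ such that $|\mathcal K|$ is a homotopy retract of the space of drawings equivalent to $\Gamma$.*

Light drawings are 3-planar, quasi-planar and fan-crossing-free, so the three theorems apply to each of these families. Our method does not settle the cases of one or two crossings per edge.

*Paper structure.* Section 2 fixes the terminology. Section 3 states a simulation theorem that implies all three results, and Sections 4 and 5 prove it. Section 6 derives Theorems 1–3, and Section 7 lists open problems.

## 2 Preliminaries

**Drawings.** A *drawing* places the vertices of a graph at distinct points and represents each edge by a segment that contains no vertex other than its ends. It is *generic* if no three edges cross at one point. Its *planarization* is obtained by turning the crossing points into vertices. Its *crossing scheme* lists, for each edge, the edges crossing it, in order and with any ties.

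Two drawings are *(topologically) equivalent* if an orientation-preserving homeomorphism of the plane takes every vertex and edge of one to its counterpart in the other. For a drawing $\Gamma$ with $n$ vertices, $\mathcal R(\Gamma)\subseteq\mathbb R^{2n}$ denotes the space of drawings equivalent to $\Gamma$.

**Morphs.** A morph is a path in $\mathcal R(\Gamma)$. A continuous family of drawings is a morph exactly when its crossing scheme is constant, because the planarizations then form a continuous family of planar drawings of one graph. If $\Gamma$ is generic, then $\mathcal R(\Gamma)$ is open, so any morph can be replaced by finitely many linear steps.

The set of crossing pairs changes only when a vertex meets an edge. The order of two crossings changes only when three edges cross at a point. Hence, for light drawings, *every* motion in which no vertex meets another edge is a morph.

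**Small parameters.** Let $X\subseteq\mathbb R^N$. A statement about $p\in X$ and $\varepsilon>0$ holds *for small $\varepsilon$* if every point of $X$ has a neighborhood $U$ and an $\varepsilon_0>0$ such that the statement holds on $U\times(0,\varepsilon_0]$. A partition of unity then yields a continuous positive function $\varepsilon(p)$ such that the statement holds whenever $0<\varepsilon\le\varepsilon(p)$. We call this *choosing $\varepsilon$ continuously*.

**Product systems.** A *literal* is a variable $t_i$ or its complement $1-t_i$. A *product system* is a non-empty finite set of inequalities

$$\ell_1\cdots\ell_p<\ell'_1\cdots\ell'_q\qquad(p,q\ge1)\tag{1}$$

between products of literals. Its *solutions* are the points of $(0,1)^n$ that satisfy all its inequalities. Its *size* is the number of variables plus the number of occurrences of literals.

## 3 Outline of the Proof

We show that light drawings simulate every product system, continuously and in both directions.

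**Theorem 4.** *Let $S\neq\emptyset$ be the solution set of a product system of size $s$. There are a light drawing $\Gamma$ with $O(s^2)$ edges and continuous maps*
$$\sigma:S\to\mathcal R(\Gamma),\qquad\pi:\mathcal R(\Gamma)\to S$$
*with the following properties.*

*(i) $\pi\circ\sigma$ is the identity.*

*(ii) Each coordinate of $\pi$ is a quotient of two polynomials of degree four in the vertex coordinates, and the denominator does not vanish on $\mathcal R(\Gamma)$.*

*(iii) Suppose that every inequality has $O(1)$ literals. Given $t\in S$ with rational $b$-bit coordinates, one can compute in polynomial time a drawing $\Gamma_t$ in the path component of $\sigma(t)$ whose coordinates are integers with $O(b+\log s)$ bits.*

In particular, $\Gamma_t$ and $\Gamma_{t'}$ are always equivalent, and they admit a morph if and only if a path in $S$ joins $t$ to $t'$.

The proof has two parts. Section 4 encodes the system by ratios of distances between grid lines, which are compared by short diagonal edges. This is a variant of the von Staudt constructions used by Mnëv [10] and Shor [13]. We arrange it so that all solutions give the same crossing scheme. The edges of this drawing are crossed many times.

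Section 5 reduces the number of crossings per edge. We replace each edge by a thin polygon around it and prolong the sides of the polygon slightly, so that consecutive sides cross. These crossings force the polygon to be convex in every equivalent drawing. The polygon therefore still contains a straight copy of the edge. Schaefer [11] similarly recovers segments from convex sets in his work on intersection graphs. Since our polygon may have as many sides as we wish, each side needs at most one further crossing.

For Theorem 1 we also use two known results.

**Theorem 5 (Gopalan et al. [9]).** *Given a 3-CNF formula and two satisfying assignments, it is PSPACE-complete to decide whether one can be turned into the other by flipping one variable at a time, keeping the formula satisfied.*

**Theorem 6 (Canny [5]).** *Given a set defined by a Boolean combination of sign conditions on integer polynomials of bounded degree, and two rational points of the set, one can decide in PSPACE whether a path in the set joins them.*

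## 4 From Inequalities to Drawings

For a number $z'$ strictly between $z$ and $z''$, define the *ratio*
$$\rho(z,z',z'')=\frac{z'-z}{z''-z}\in(0,1).$$
It is invariant under affine bijections of the line, and $\rho(z'',z',z)=1-\rho(z,z',z'')$.

A *ruler of length $p$* is a strictly monotone sequence $z_0,\dots,z_{p+1}$. Its *factors* are $r_i=\rho(z_0,z_i,z_{i+1})$ for $1\le i\le p$. Their product is again a ratio:
$$r_1\cdots r_p=\rho(z_0,z_1,z_{p+1}).$$
Any two distinct endpoints and any factors in $(0,1)$ determine a unique ruler.

**Setting up the comparisons.** For each variable $t_i$, take a ruler of length one, whose factor represents $t_i$. Both literals of $t_i$ are ratios of this ruler. For each inequality (1), take two new rulers, with factors $r_1,\dots,r_p$ and $r'_1,\dots,r'_{q+1}$, and impose the *comparisons*

$$\ell_i<r_i\ \ (i\le p),\qquad r'_j<\ell'_j\ \ (j\le q),\qquad r_1\cdots r_p<r'_1\cdots r'_{q+1}.\tag{2}$$

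Each comparison has the form $\rho(T)<\rho(U)$, where $T$ and $U$ are triples in different rulers. Since $r'_{q+1}<1$, the comparisons (2) imply (1).

Conversely, given $t\in S$ and $\varepsilon>0$, put

$$r_i=(1+\varepsilon)\ell_i,\qquad r'_j=(1-\varepsilon)\ell'_j\ \ (j\le q),\qquad r'_{q+1}=(1+\varepsilon)\frac{r_1\cdots r_p}{r'_1\cdots r'_q}.$$

As $\varepsilon\to0$, these factors tend to limits in $(0,1)$. For $r'_{q+1}$ this follows from (1). So, for small $\varepsilon$, they define rulers that satisfy (2). Moreover, the difference between the two sides of each comparison tends to zero with $\varepsilon$.

**Drawing the comparisons.** Number the rulers and the comparisons starting from 1. Place ruler $g$ on the $x$-axis, increasing from $2g-1$ to $2g$. From each of its points, draw a vertical ray upwards.

Let comparison $c$ be $\rho(T)<\rho(U)$, and put $\eta=(\rho(T)+\rho(U))/2$. From the $y$-axis, draw three horizontal rays to the right, at heights $2c-1$, $2c-1+\eta$ and $2c$.

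For each triple $V=(z,z',z'')\in\{T,U\}$, add a *diagonal* as follows. Use the coordinates $\xi=(x-z)/(z''-z)$ and $\upsilon=y-(2c-1)$, and put $\delta=(\eta-\rho(V))/2$. The diagonal is the segment
$$\upsilon=\xi+\delta,\qquad-2|\delta|\le\xi\le1+2|\delta|.$$
It meets the verticals of $V$ in points $X_1,X_2,X_3$, at $\xi=0,\ \rho(V),\ 1$. It meets the horizontals of $c$ in points $Y_1,Y_2,Y_3$, at $\xi=-\delta,\ \rho(V)+\delta,\ 1-\delta$. For small $\varepsilon$, these points occur in the order

$$Y_1,X_1,X_2,Y_2,Y_3,X_3\ \text{ if }V=T,\qquad X_1,Y_1,Y_2,X_2,X_3,Y_3\ \text{ if }V=U.\tag{3}$$

Since $\delta\to0$, the following also hold for small $\varepsilon$.

- The only other rays met by the diagonal are the verticals between $z$ and $z''$. None of them is met between $X_i$ and $Y_i$.
- The diagonal stays within distance $1/4$ of the square $[2g-1,2g]\times[2c-1,2c]$, where $g$ is the ruler of $V$. Different diagonals have different pairs $(g,c)$, so they are disjoint.

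Finally, apply the projective map $\Psi(x,y)=(x,y)/(1+x+y)$. The vertical rays become edges with common end $A=(0,1)$, and the horizontal rays become edges with common end $B=(1,0)$. We obtain a generic drawing $\Delta(t,\varepsilon)$ of a graph $H$ with $O(s)$ edges, consisting of two stars and a matching.

The crossing scheme and the direction of each crossing do not depend on $t$ or on small $\varepsilon$. The planarizations are connected and have the same rotation system and the same outer face. Hence all these drawings are equivalent to one drawing $\Delta$ among them.

Let $\mathcal X\subseteq\mathcal R(\Delta)$ consist of the drawings in which the edges of each star lie within an acute angle, in the same counterclockwise order as in $\Delta$. All the drawings $\Delta(t,\varepsilon)$ belong to $\mathcal X$. Choosing $\varepsilon$ continuously gives a continuous map $\sigma_1:S\to\mathcal X$.

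**Reading off a solution.** Call a placement of the vertices of $H$ *faithful* if any two edges that cross in $\Delta$ still cross properly, and these crossings occur along each edge in the same strict order as in $\Delta$.

**Lemma 1.** *There is a continuous map $\pi_1$ from the faithful placements to $S$ with $\pi_1\circ\sigma_1=\mathrm{id}$. Its coordinates are quotients of polynomials of degree four with non-vanishing denominators.*

*Proof.* In a faithful placement, every edge at $A$ properly crosses every edge at $B$. Hence $A\ne B$, and the interiors of all these edges lie in one open half-plane bounded by the line $AB$. After a similarity, $A=(0,0)$, $B=(1,0)$, and this half-plane is $\{(u,v):v>0\}$. By convexity, it also contains the part of each diagonal between the first and last of its crossings with these edges.

On this half-plane, apply the projective map
$$\Phi(u,v)=\bigl(u/v,\ (1-u)/v\bigr),$$
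which preserves segments and betweenness. The edges at $A$ become vertical and the edges at $B$ become horizontal. By faithfulness, the abscissas of the verticals are strictly monotone in their original order, and so are the ordinates of the horizontals. Thus every ruler receives factors in $(0,1)$.

Consider a comparison $\rho(T)<\rho(U)$, and let $\eta$ now denote the ratio of its three horizontals. Along the diagonal of $T$, both coordinates are non-constant affine functions of arc length. Measuring along this diagonal therefore gives $\rho(T)=\rho(X_1,X_2,X_3)$ and $\eta=\rho(Y_1,Y_2,Y_3)$. By (3),
$$|Y_1Y_2|>|X_1X_2|\quad\text{and}\quad|Y_2Y_3|<|X_2X_3|,$$
so $\rho(T)<\eta$. In the same way, the diagonal of $U$ gives $\eta<\rho(U)$. Hence all comparisons hold, and the factors of the variable rulers form a point of $S$. This point is the value of $\pi_1$.

Let $p,p',p''$ be the other ends of the three edges at $A$ that belong to the ruler of $t_i$. Substituting into $\Phi$ gives
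$$t_i=\frac{\det(p-A,\,p'-A)\,\det(B-A,\,p''-A)}{\det(p-A,\,p''-A)\,\det(B-A,\,p'-A)}.$$
This expression is invariant under similarities, and its denominator is non-zero.

For $\Delta(t,\varepsilon)$, the composition of $\Psi$, the similarity and $\Phi$ preserves the line at infinity and the vertical direction. It is therefore affine and preserves the ratios of the verticals. Thus $\pi_1(\Delta(t,\varepsilon))=t$. ∎

## 5 Three Crossings per Edge

We turn each drawing in $\mathcal X$ into a light drawing in two stages.

**Replacing edges by rectangles.** Let $\gamma>0$. Replace each edge $e$ by the boundary of the smallest rectangle that has two sides parallel to $e$ and contains the disks of radius $\gamma$ around the ends of $e$. Replace each vertex $v$ by a *marker*, the edge from $v$ to $v+(\gamma/2,0)$. We keep the name $v$ for the first end of this marker.

**Lemma 2.** *For small $\gamma$, the resulting drawing is generic, and its equivalence class depends neither on $\gamma$ nor on the drawing chosen in $\mathcal X$.*

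*Proof.* Fix small disjoint disks around the vertices and the crossings of the given drawing, and let $\gamma$ be small relative to them. Outside these disks, every edge is replaced by two parallel copies, and no crossings occur. Inside the disk of a crossing, two pairs of parallel sides cross in four points. The marker of $v$ is interior to the rectangles of the edges at $v$ and avoids all other rectangles. It remains to examine the disks of $A$ and $B$.

Let the edges at such a vertex have directions $\theta_1<\dots<\theta_k<\theta_1+\pi/2$. Near the vertex, rectangle $i$ is bounded by the tangents to the circle of radius $\gamma$ at the angles $\theta_i+\pi/2$, $\theta_i+\pi$ and $\theta_i+3\pi/2$. These $3k$ tangents are distinct, and tangents from different rectangles are never parallel. No three of them are concurrent, because at most two tangents to a circle pass through any point.

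The admissible tuples $(\theta_1,\dots,\theta_k)$ form a convex set, on which the arrangement of tangents thus never degenerates. Its combinatorial type is therefore constant, and its vertices lie within distance $O(\gamma)$ of the center.

So the pattern inside every disk is fixed, and the disks are joined as the planarization of $\Delta$ prescribes. ∎

Let $\mathcal Y$ be the set of drawings in this equivalence class whose 4-cycles are rectangles. Choosing $\gamma$ continuously gives a continuous map $\sigma_2:\mathcal X\to\mathcal Y$. A drawing in $\mathcal Y$ has $O(s^2)$ crossings.

**Replacing rectangles by rings.** Take a drawing in $\mathcal Y$ and let $\kappa>0$. On each side $pq$ of each rectangle, insert a new corner halfway between any two consecutive crossings. If this corner is $p+\mu(q-p)$, push it outwards, perpendicularly to $pq$, by $\kappa\mu(1-\mu)|pq|$.

The corners along $pq$ now lie on a parabola. So, for small $\kappa$, the rectangle of $e$ becomes a strictly convex polygon $Q_e$, which we regard as a closed region. Since the drawing was generic, the boundaries and the markers keep their topology. Each side of $Q_e$ now carries at most one crossing.

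Prolong every side of every $Q_e$ at both ends by $\kappa$ times its length, and regard it as a separate edge with its own two vertices. The edges obtained from $Q_e$ form the *ring* of $e$. The rings and the markers together draw a perfect matching with $O(s^2)$ edges.

For small $\kappa$, the only new crossings are between consecutive edges of a ring, at the corners of its polygon. Every ring edge thus crosses its two neighbors and at most one edge of another ring. Three edges of one ring do not cross pairwise, since a ring has at least four edges. Among three edges that are not all in one ring, one lies in a different ring from both others, so it cannot cross both. Hence the drawing is light.

Topologically, the prolongation only attaches two stubs to the outside of each corner. So all these drawings are equivalent to one drawing $\Gamma$, which we take to be built from $\Delta$ with small parameters. Choosing $\kappa$ continuously gives a continuous map $\sigma_3:\mathcal Y\to\mathcal R(\Gamma)$.

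The edges of $H$ are no longer drawn, but the next lemma shows that they still constrain the markers.

**Lemma 3.** *In every drawing $\Gamma'\in\mathcal R(\Gamma)$, the vertices of $H$ form a faithful placement.*

*Proof.* Let $\varphi$ be a homeomorphism taking $\Gamma$ to $\Gamma'$, and put $Q'_e=\varphi(Q_e)$. This is a simple polygon, and its corners are the crossings of consecutive edges of the ring of $e$. Near a corner, the two crossing edges divide the plane into four sectors. The polygon occupies exactly one of them, because this is so in $\Gamma$. Hence all interior angles of $Q'_e$ are less than $180^\circ$, and $Q'_e$ is convex.

The ends of $e$ are interior to $Q'_e$, so the segment $e'$ joining them is interior to $Q'_e$ too. No other vertex of $H$ lies in $Q'_e$.

Suppose that $e$ and $f$ cross in $\Delta$. Then $D=Q'_e\cap Q'_f$ is a disk bounded by four arcs, which lie alternately on $\partial Q'_e$ and on $\partial Q'_f$. Each of the two arcs on $\partial Q'_f$ separates the ends of $e$ within $Q'_e$. So $e'$ traverses $D$ from one of these arcs to the other. Likewise, $f'$ traverses $D$ between the other two arcs. Hence $e'$ and $f'$ meet. Neither segment contains an end of the other, so they cross properly, at a point of $D$.

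Now let $f_1,\dots,f_k$ cross $e$ in this order in $\Delta$, starting from the end $a$ of $e$. The sets $D_i=Q'_e\cap Q'_{f_i}$ are pairwise disjoint. For $i<j$, the set $D_i$ separates $a$ from $D_j$ within $Q'_e$. Each $D_i$ is convex, so it meets $e'$ in an interval. These disjoint intervals must therefore occur along $e'$ in the order $1,\dots,k$, and so do the crossings that they contain. ∎

Put $\sigma=\sigma_3\circ\sigma_2\circ\sigma_1$, and let $\pi$ apply $\pi_1$ to the positions of the vertices of $H$. Neither $\sigma_2$ nor $\sigma_3$ moves these vertices. Thus Lemmas 1 and 3 prove parts (i) and (ii) of Theorem 4.

**Bounding the coordinates.** For part (iii) we use a standard fact.

**Observation 1.** *Consider a first-order statement over the reals, of constant length, about $\varepsilon$ and $O(1)$ rational numbers with at most $\beta\ge1$ bits. If it is true for all sufficiently small $\varepsilon>0$, then it is true for $0<\varepsilon\le2^{-C\beta}$, where $C$ depends only on its length.*

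Indeed, quantifier elimination reduces the statement to sign conditions on a fixed set of polynomials. After substituting the rational numbers, Cauchy's bound shows that all non-zero roots in $\varepsilon$ have absolute value at least $2^{-O(\beta)}$.

Suppose that every inequality has $O(1)$ literals. Then each coordinate in each of our three stages is obtained by $O(1)$ arithmetic operations and square roots from $\varepsilon,\gamma,\kappa$ and rational numbers with $O(b+\log s)$ bits. Moreover, being a drawing with a prescribed crossing scheme is a conjunction of conditions on at most three edges each. The condition that a factor lies in $(0,1)$ also has constant length.

Applying Observation 1 to each condition, we fix $\varepsilon$, then $\gamma$, then $\kappa$ as powers of two with $O(b+\log s)$ bits, such that every smaller value is also valid at the respective stage. Varying the parameter of stage $i$ joins its output to the image of its input under $\sigma_i$. By the continuity of $\sigma_2$ and $\sigma_3$, the final drawing lies in the path component of $\sigma(t)$.

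This drawing is generic, so all sufficiently small perturbations preserve its crossing scheme. By Observation 1 again, this holds for all perturbations of size up to some $2^{-O(b+\log s)}$. We round the coordinates to that precision and scale them to integers. Both operations are realized by morphs, and the whole computation takes polynomial time. This completes the proof of Theorem 4. ∎

## 6 Implications of Theorem 4

**Deciding whether a morph exists.**

*Proof of Theorem 1.* The drawings with a given crossing scheme are described by a polynomial-size Boolean combination of sign conditions of bounded degree. Morphs are exactly the paths in this set, so Theorem 6 gives membership in PSPACE.

For hardness, take an instance of the problem in Theorem 5, with variables $x_1,\dots,x_n$. We may assume that every clause has exactly three literals, possibly repeated, and that no clause contains both a variable and its negation. Put $\ell(x_i)=1-t_i$ and $\ell(\neg x_i)=t_i$. With one more variable $h$, form the product system
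$$h<1-h,\qquad\ell(\lambda_1)\,\ell(\lambda_2)\,\ell(\lambda_3)<h^3\quad\text{for each clause }\lambda_1\vee\lambda_2\vee\lambda_3.$$

Encode a satisfying assignment by $h=2/5$, with $t_i=19/20$ if $x_i$ is true and $t_i=1/20$ otherwise. This is a solution, since $1/20<(2/5)^3$. If two satisfying assignments differ in one variable, then every clause has a literal that is true in both. So the segment between their encodings lies in $S$.

Conversely, for $t\in S$ let $F(t)$ be the set of assignments in which $x_i$ is true whenever $t_i>1/2$ and false whenever $t_i<1/2$. Every clause has a literal $\lambda$ with $\ell(\lambda)<h<1/2$. Hence $F(t)$ is a non-empty subcube of satisfying assignments, and it lies in one component of the flip graph. For $t'$ near $t$ we have $F(t')\subseteq F(t)$. This component is therefore constant along every path in $S$.

So the two given assignments are connected by flips if and only if their encodings $t,t'$ are connected in $S$. By Theorem 4, this holds if and only if $\Gamma_t$ and $\Gamma_{t'}$ admit a morph. Here $b=O(1)$, so both drawings lie on a grid of polynomial size. ∎

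**The number of steps.** Fix $d$, and put $m=8d$ and $N=m^2-1$. We first show that one step cannot follow the curve $y=x^m$ closely for long.

**Lemma 4.** *There is a constant $C=C(d)$ with the following property. Let $x,y$ be two coordinates of $\pi$, and let $J\subset(0,1)$ be a closed interval of length $L>0$. Suppose that a step of degree $d$ contains, for every $\xi\in J$, a drawing with $x=\xi$ and $|y-\xi^m|\le\delta$. Then $L^N\le C\delta$.*

*Proof.* By Theorem 4(ii), along the step $x$ and $y$ are quotients of polynomials of degree at most $4d$ in time. Let $P$ be a polynomial of degree less than $m$ in each of two variables. It has $m^2$ coefficients. After clearing denominators, $P(x,y)$ is a polynomial in time of degree at most $m(m-1)$. Its vanishing imposes fewer than $m^2$ linear conditions on $P$. So some non-zero $P$ vanishes along the step. Scale it so that its largest coefficient has absolute value 1.

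The polynomial $Q(\xi)=P(\xi,\xi^m)$ has degree at most $N$ and the same coefficients as $P$. Since $|\partial P/\partial y|\le m^3$ on the unit square, we have $|Q|\le m^3\delta$ on $J$. Interpolate $Q$ at $N+1$ equally spaced points spanning $J$. The coefficients of each Lagrange basis polynomial are at most $(2N/L)^N$ in absolute value. Therefore
$$1\le(N+1)\,m^3\delta\,(2N/L)^N.\qquad∎$$

*Proof of Theorem 2.* For (a), consider the system in the variables $x,w_0,\dots,w_k,y$ given by
$$w_0<1-w_0,\qquad x(1-x)\,w_{i+1}<w_i^5\quad(0\le i<k),\qquad(1-w_k)\,x^m<y<x^m.$$
In the listed order, each variable ranges over a non-empty open interval whose ends depend continuously on the earlier variables. Hence $S$ is path-connected.

Take the two solutions with $x\in\{1/50,\,49/50\}$, all $w_i=2/5$, and $y=\frac45x^m$. Theorem 4 gives two light drawings with $O(k^2)$ edges, on a grid of polynomial size, that admit a morph.

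In any morph between them, $x$ passes through all of $[1/4,3/4]$. On this interval $x(1-x)>1/6$. Starting from $w_0<1/2$, induction gives $w_{i+1}<6w_i^5<w_i^2$, and so
$$|y-x^m|<w_k<2^{-2^k}.$$
By Lemma 4, one step covers a subinterval of $[1/4,3/4]$ of length at most $(C\,2^{-2^k})^{1/N}$. Thus $2^{\Omega(2^k)}$ steps are needed.

For (b), consider the fixed system
$$w<x^{N+1},\qquad(1-w)\,x^m<y<x^m.$$
Its solution set is again path-connected, and $x$ takes all values in $(0,1)$ on it. Every solution satisfies $|y-x^m|<x^{N+1}$.

If $x$ covers $[\xi,2\xi]$ during one step, then Lemma 4 gives $\xi^N\le C(2\xi)^{N+1}$. There is a constant $\xi_0\in(0,1/2)$ such that this fails for all $\xi\le\xi_0$. So one step attains at most one of the values $x=2^{-j}\xi_0$ with $0\le j\le K$. Choose solutions $t,t'$ with $x=\xi_0$ and $x=2^{-K}\xi_0$. Then $\sigma(t)$ and $\sigma(t')$ admit a morph, but none with at most $K$ steps. ∎

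**The topology of the space of drawings.**

*Proof of Theorem 3.* Let $\mathcal K$ have vertex set $\{1,\dots,n\}$. Consider the system
$$h<1-h,\qquad\prod_{i=1}^n(1-t_i)<h^n,\qquad\prod_{i\in I}t_i<h^{|I|}\quad\text{for every non-empty non-face }I.$$
In any solution, the set $\{i:t_i>1/2\}$ is a non-empty face. Define $g:S\to|\mathcal K|$ by taking barycentric coordinates proportional to $\max(t_i-1/2,\,0)$.

Define $f:|\mathcal K|\to S$ by sending the point with barycentric coordinates $a=(a_1,\dots,a_n)$ to
$$h=\frac13,\qquad t_i=4^{-n}+(1-2\cdot4^{-n})\,\frac{a_i}{\max_j a_j}.$$
This is a solution, because each product on a left-hand side has a factor equal to $4^{-n}<h^n$.

The support of $g(f(a))$ is contained in that of $a$. So linear interpolation gives a homotopy from $g\circ f$ to the identity. By Theorem 4(i), the maps $\sigma\circ f:|\mathcal K|\to\mathcal R(\Gamma)$ and $g\circ\pi:\mathcal R(\Gamma)\to|\mathcal K|$ compose to $g\circ f$. ∎

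## 7 Open Problems

Our rings use two crossings per edge to stay convex and a third to cross one another, so the construction does not extend below three crossings. We close with three questions.

1. What is the complexity of deciding whether two equivalent 2-planar drawings admit a morph?
2. Do polynomially many linear steps suffice for every pair of equivalent 1-planar drawings?
3. Does Theorem 1 hold for fan-planar drawings, or for drawings with right-angle crossings?
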